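\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newcommand{\zt}{{\mathbb Z}^2}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}

\title{A Short Proof of the Sharp Threshold for Two-Dimensional Bootstrap
Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let each site of an $L$ by $L$ square be active independently with probability
$p$, and repeatedly activate any site that has two or more active neighbours.
Holroyd proved that, as $p\to0$ and $L\to\infty$, the probability of filling
the square tends to $1$ or $0$ according as $p\log L$ stays above or below
$\pi^2/18$ by a fixed margin. We give a short proof. The hard half of the
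theorem is derived from an explicit subadditive potential on rectangles and a
single recursive inequality. These replace the hierarchies and variational
principles of the original argument, and no comparison with a local model is
needed. The only probabilistic result quoted is the van den Berg--Kesten
inequality.
\renewcommand{\thefootnote}{}%
\footnote{{\bf Key words:} bootstrap percolation, sharp threshold,
metastability, subadditivity}%
\footnote{{\bf Mathematics Subject Classifications:} Primary 60K35; Secondary
82B43}%
\end{abstract}

\section{Introduction}\label{intro}

Two sites of $\zt$ are \emph{neighbours} if they are at distance $1$; all
distances are in the $\ell^1$ norm. A set of sites is \emph{closed} if no site
outside it has two or more neighbours in it. The \emph{span} $\spn K$ of
$K\subseteq\zt$ is the smallest closed set containing $K$. It is the final
state of bootstrap percolation started from $K$, in which one keeps adding
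sites that have at least two neighbours in the current set.

Let $p\in(0,1)$, and let $X\subseteq\zt$ contain each site independently with
probability $p$. A \emph{rectangle} is a product of two finite non-empty
intervals of integers. If these have $a$ and $b$ elements, the rectangle $R$
has \emph{dimensions} $(a,b)$ and \emph{semi-perimeter} $\phi(R)=a+b$. It is
\emph{internally spanned} if $\spn{X\cap R}=R$. We denote the probability of
this event by $I(R)$, or by $I(L,p)$ when $R=\{1,\dots,L\}^2$. Put
\[
\lambda=\frac{\pi^2}{18},\qquad q=-\log(1-p),
\]
so that $q\ge p$, and $q\sim p$ as $p\to0$. The purpose of this article is to
give a simple proof of Holroyd's theorem \cite{H}.

\begin{thm}\label{main}
Suppose that $L_n\to\infty$ and $p_n\to0$.
\begin{enumerate}
\item If $\liminf_n p_n\log L_n>\lambda$, then $I(L_n,p_n)\to1$.
\item If $\limsup_n p_n\log L_n<\lambda$, then $I(L_n,p_n)\to0$.
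\end{enumerate}
\end{thm}

As usual, this is deduced from estimates for rectangles whose size is only
polynomial in $1/p$.

\begin{thm}\label{droplet}
Let $\eps>0$.
\begin{enumerate}
\item For all small enough $p$ there is an integer $m\in[p^{-3},2p^{-3}]$ with
\[
I(m,p)\ge e^{-(2\lambda+\eps)/p}.
\]
\item There is $B>1$ such that, for all small enough $p$, every rectangle $R$
with $2B/q\le\phi(R)\le5B/q$ satisfies
\[
I(R)\le e^{-(2\lambda-\eps)/p}.
\]
\end{enumerate}
\end{thm}

Aizenman and Lebowitz \cite{AL} located the transition up to a constant factor
in $p\log L$. The obstacle to finding the constant is Theorem
\ref{droplet}(ii), since a rectangle can be formed by many smaller ones that
grow separately and then merge. Holroyd records such a history in a tree of
rectangles, called a hierarchy. He bounds the probability of a hierarchy by
means of variational principles for a path integral and an auxiliary
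rectangle, the pod, and then sums over hierarchies. This method underlies the
sharper bounds of \cite{GHM,HM} and the generalizations in \cite{BBDM,DH}.
Hartarsky and Teixeira \cite{HT} were able to dispense with hierarchies. With
the help of a priori large deviation estimates they reduce the problem to a
local model, having only one growing rectangle, which they then analyse using
the same path integral. All of these later works prove more than Theorem
\ref{main}, and we do not recover their refinements.

Much of our argument is inherited. The function $g$ below, the substitution
that evaluates its integral, traversability, the construction for the lower
bound, border events, the separate treatment of thin rectangles, and the use
of disjoint occurrence all come from \cite{H}. The merging procedure and the
passage from small rectangles to large squares go back to \cite{AL}. Our bound
for border events is a variant of a lemma of Gravner and Holroyd \cite{GH}.
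Inductive bounds based on disjointly spanned pairs have been used on the
hypercube \cite{BB}. What appears to be new is the potential of Section
\ref{secpot} and the recursion of Section \ref{secupper}. Together they do the
work of Sections 6, 9 and 10 of \cite{H}. Every lemma is proved here in full.

Sections \ref{secint} and \ref{secbasic} contain preliminaries. Theorem
\ref{droplet}(i) is proved in Section \ref{seclower}, and Section
\ref{secmeta} derives Theorem \ref{main} from Theorem \ref{droplet}. Sections
\ref{secpot}--\ref{secupper} prove Theorem \ref{droplet}(ii).

Here is the idea of that last proof. We write down a function $V$ of the
dimensions of a rectangle, which is close to $2\lambda/q$ once the
semi-perimeter reaches $2B/q$, and which has three properties.
\begin{itemize}
\item A thin rectangle $R$ has $I(R)\le e^{-V(R)}$.
\item If $R'$ and $R''$ merge to form $S$, then $V(S)\le V(R')+V(R'')+O(1)$.
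\item The probability that $S$ grows to a slightly larger rectangle $R$ is at
most $e^{V(S)-V(R)}$.
\end{itemize}
Build an internally spanned rectangle $R$ by successive mergers, and stop at
the first one that produces a rectangle $S$ with $\phi(S)>\phi(R)-T/q$, where
$T$ is a small constant. The two rectangles $R',R''$ involved are smaller than
$R$ by at least $T/q$, so we can apply induction to both. In the product of
the bounds for $R'$, for $R''$ and for the growth from $S$ to $R$, everything
cancels except $e^{-V(R)+O(1)}$. Summing over $R',R''$ costs a power of $1/p$.
The induction has only about $5B/T$ steps, so the total loss is still a power
of $1/p$.

\section{Integrals}\label{secint}

For $u\in(0,1]$, the positive root of
\begin{equation}\label{quad}
\beta^2=u\beta+u(1-u)
\end{equation}
is $\beta(u)=\frac12\big(u+\sqrt{u(4-3u)}\big)$. This function is strictly
concave, with $\beta(0+)=0$, $\beta(1)=1$ and $\beta'(1)=0$. Hence it is
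increasing, and $u<\beta(u)<1$ on $(0,1)$. It follows that
\[
g(z)=-\log\beta(1-e^{-z}),\qquad z>0,
\]
is smooth, positive, decreasing and convex, with $g(0+)=\infty$ and
$g(\infty)=0$.

\begin{prop}\label{integrals}
We have $\int_0^\infty g(z)\,dz=\lambda$. Moreover, for $z>0$,
\begin{equation}\label{taylor}
g(z)=\int_z^\infty(\tau-z)\,g''(\tau)\,d\tau,
\qquad\text{and}\qquad
\int_0^\infty\tau^2g''(\tau)\,d\tau=2\lambda .
\end{equation}
\end{prop}

\begin{proof}
For $x\in(0,1)$ put $h=1-x+x^2$ and $z=\log h-\log(1-x)$. As
$e^z=1+x^2/(1-x)$, the variable $z$ increases from $0$ to $\infty$. We have
$u:=1-e^{-z}=x^2/h$, and $\beta=x/h$ solves \eqref{quad}. Therefore
\[
\int_0^\infty g(z)\,dz
=\int_0^1(\log h-\log x)\Big(\frac{h'}{h}+\frac1{1-x}\Big)\,dx .
\]
Expand the product. The term $(h'/h)\log h$ integrates to $0$, because
$h(0)=h(1)$. The term $-(\log x)/(1-x)$ integrates to $\pi^2/6$. Each of the
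other two integrates to $\int_0^1x^{-1}\log h\,dx$, one by the symmetry
$x\mapsto1-x$ and the other by parts. Now $h=(1+x^3)/(1+x)$, and
$\int_0^1x^{-1}\log(1+x^j)\,dx=\pi^2/(12j)$ by expanding the logarithm. The
total is thus $\pi^2/6+2(\pi^2/36-\pi^2/12)=\pi^2/18$.

Since $g$ is convex and tends to $0$ at infinity, $g'$ tends to $0$ too.
Integrating $g''$ twice from infinity gives the first identity in
\eqref{taylor}. Integrating that identity over $z$ gives the second.
\end{proof}

\section{Basic Notation and Results}\label{secbasic}

Every rectangle is closed. So is any union of rectangles at mutual distances
at least $3$, because two neighbours of a site are at distance $2$ from each
other.

\begin{lemma}\label{two}
If the rectangles $R',R''$ are at distance at most $2$, then
$S=\spn{R'\cup R''}$ is the smallest rectangle containing both. The width of
$S$ exceeds the sum of their widths by at most $1$, and likewise for heights.
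\end{lemma}

\begin{proof}
Rectangles are closed, so for the first claim we need only show that $S$ is a
rectangle. It is finite. It is also connected: $R'\cup R''$ either is
connected or becomes so on adding a site with a neighbour in each, and every
further site is adjacent to earlier ones. Let $Q$ be a maximal rectangle in
$S$. If $Q\ne S$, some site of $S\setminus Q$ is adjacent to a side of $Q$.
Being closed, $S$ then contains the whole line of sites along that side,
contrary to maximality. The second claim holds because at most one column, and
at most one row, separates $R'$ from $R''$.
\end{proof}

Call a set of sites \emph{occupied} if it meets $X$. A finite sequence of sets
is \emph{traversable} if its last member is occupied and no two consecutive
members are both unoccupied. The empty sequence counts as traversable.

\begin{lemma}\label{trav}
The probability $\pi_n$ that a sequence of $n$ disjoint sets, each of $b$
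sites, is traversable satisfies
\[
(1-e^{-bq})\,e^{-ng(bq)}\le\pi_n\le e^{-ng(bq)} .
\]
\end{lemma}

\begin{proof}
Each set is occupied with probability $u=1-e^{-bq}$, and the claim is that
$u\beta^n\le\pi_n\le\beta^n$, where $\beta=\beta(u)$. This holds for $\pi_0=1$
and $\pi_1=u$. Conditioning on the first set gives
$\pi_n=u\pi_{n-1}+u(1-u)\pi_{n-2}$ for $n\ge2$, and by \eqref{quad} the
sequence $\beta^n$ obeys the same recursion.
\end{proof}

The columns of an internally spanned rectangle $R$ are traversable in both
directions. Otherwise we could delete from $R$ an unoccupied end column, or
two adjacent unoccupied columns, and be left with a closed set containing
$X\cap R$. The same goes for rows. In particular, if $R$ has sides $a$ and
$b$, in either order, then
\begin{equation}\label{crude}
I(R)\le e^{-ag(bq)} .
\end{equation}

In the other direction, take an internally spanned rectangle and attach to one
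side a sequence of columns of the same height (or rows of the same width) that
is traversable when read outwards. The resulting rectangle is internally
spanned, by Lemma \ref{two} applied to a site of $X$ in each occupied line in
turn.

\begin{lemma}\label{merge}
Suppose that $R$ is internally spanned and that $2\le n<\phi(R)$, where $n$ is
real. Then there are disjoint sets $K',K''\subseteq X\cap R$ whose spans
$R',R''$ are rectangles at distance at most $2$, such that
$S=\spn{R'\cup R''}$ satisfies
\[
\max\{\phi(R'),\phi(R'')\}\le n<\phi(S).
\]
In particular, $S\subseteq R$ is internally spanned and $\phi(S)\le2n+2$.
\end{lemma}

\begin{proof}
Partition $X\cap R$ into single sites. As long as some two parts have spans at
distance at most $2$, merge two such parts. By Lemma \ref{two}, the span of
every part is always a rectangle. At the end these rectangles are at mutual
distances at least $3$, so their union is closed and equals
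$\spn{X\cap R}=R$. As $R$ is connected, only one part remains. All
semi-perimeters were initially $2$, so there is a first merger that creates
one larger than $n$. Let $K',K''$ be the parts merged at that step.
\end{proof}

Finally, we need the BK inequality \cite{BK}. Let $A',A''$ be increasing
events that depend on finitely many sites. Write $A'\circ A''$ for the event
that $X$ has disjoint subsets $K',K''$ such that $A'$ holds for the
configuration $K'$ and $A''$ holds for $K''$. Then
$P(A'\circ A'')\le P(A')P(A'')$.

\section{Lower Bound}\label{seclower}

\begin{proof}[Proof of Theorem \ref{droplet}(i)]
Let $r=\lceil p^{-1/2}\rceil$, let $m$ be the least multiple of $r$ with
$m\ge p^{-3}$, and put $Q_j=\{1,\dots,jr\}^2$. Suppose that the $r$ diagonal
sites of $Q_1$ lie in $X$. Suppose also, for $1\le j<m/r$, that the $r$
columns of height $jr$ immediately to the right of $Q_j$ are traversable
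outwards, and that so are the $r$ rows of width $jr$ immediately above it.
Then $Q_1$ is internally spanned. If $Q_j$ is internally spanned, then so are
its extensions to the right and upwards, and hence so is $Q_{j+1}$, by Lemma
\ref{two}.

These requirements concern disjoint sets of sites. Write
$f(z)=-\log(1-e^{-z})$, which is decreasing and integrable on $(0,\infty)$.
Lemma \ref{trav} gives
\begin{align*}
-\log I(m,p)&\le r\log\frac1p+2\sum_{j\ge1}\big[r\,g(jrq)+f(jrq)\big]\\
&\le r\log\frac1p+\frac2q\int_0^\infty g+\frac2{rq}\int_0^\infty f
=\frac{2\lambda+o(1)}p .\qedhere
\end{align*}
\end{proof}

\section{Metastability}\label{secmeta}

We now deduce Theorem \ref{main} from Theorem \ref{droplet}, dropping the
subscript $n$.

\begin{proof}[Proof of Theorem \ref{main}(i)]
We may assume that $p\log L\ge\lambda+\eps$ for a fixed $\eps>0$. Take $m$
from Theorem \ref{droplet}(i), and let
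$\ell=\lfloor e^{(\lambda+\eps)/p}\rfloor\le L$. Choose
$\lfloor\ell/m\rfloor^2=e^{(2\lambda+2\eps+o(1))/p}$ disjoint squares of side
$m$ in $\{1,\dots,L\}^2$, and call them tiles. The probability that no tile is
internally spanned is at most
\[
\exp\big(-\lfloor\ell/m\rfloor^2e^{-(2\lambda+\eps)/p}\big)\to0 .
\]

For each tile, fix a nested sequence of squares of sides $m,m+1,\dots,L$ that
leads from the tile to $\{1,\dots,L\}^2$. The step from side $k$ to side $k+1$
adds a column of $k$ sites, a row of $k$ sites and a corner. If the smaller
square is internally spanned and the column and row are occupied, then the
larger square is internally spanned. The probability that any of these columns
or rows, for any tile, is unoccupied is at most
\[
2\ell^2\sum_{k\ge m}(1-p)^k\le2\ell^2p^{-1}e^{-1/p^2}\to0 .
\]
Hence $I(L,p)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
We may assume that $p\log L\le\lambda-\eps$ for a fixed $\eps>0$. Take $B$
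from Theorem \ref{droplet}(ii). If $L\le B/q$, then $I(L,p)\le e^{-Lg(B)}$ by
\eqref{crude}. If $L>B/q$ and $p$ is small, apply Lemma \ref{merge} with
$n=2B/q$. It shows that if the square is internally spanned, then so is some
rectangle $S$ inside it with $2B/q\le\phi(S)\le5B/q$. There are at most
$L^2(5B/q)^2$ candidates for $S$, so
\[
I(L,p)\le L^2(5B/q)^2e^{-(2\lambda-\eps)/p}\le(5B/q)^2e^{-\eps/p}.
\]
Both bounds on $I(L,p)$ tend to $0$.
\end{proof}

\section{The Potential}\label{secpot}

Fix $B>1$, and write $z_+=\max\{z,0\}$. For $x,y\ge0$ let
\[
c_\tau(x,y)=\tau^2-(\tau-x)_+(\tau-y)_+ .
\]
This is the area of the part of the square $[0,\tau]^2$ that is covered by the
strips $[0,x]\times\mathbb R$ and $\mathbb R\times[0,y]$. Our potential is a
weighted sum of these areas:
\[
\Psi(x,y)=\int_{1/B}^Bc_\tau(x,y)\,g''(\tau)\,d\tau .
\]
We also set
\[
M=\int_{1/B}^B\tau g''(\tau)\,d\tau,\qquad
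\lambda_B=\frac12\int_{1/B}^B\tau^2g''(\tau)\,d\tau,\qquad
\gamma=g(5B)>0 .
\]
By \eqref{taylor}, $\lambda_B\to\lambda$ as $B\to\infty$.

\begin{prop}\label{pot}
The function $\Psi$ is non-decreasing in each variable, and for
$x,y,x',y'\ge0$ the following hold.
\begin{enumerate}
\item $\Psi(x,y)\le M(x+y)$.
\item $\Psi(x+x',y+y')\le\Psi(x,y)+\Psi(x',y')$.
\item If $x,y\in(0,5B]$, then
\[
\Psi(x+x',y+y')-\Psi(x,y)\le x'\big(g(y)-\gamma\big)+y'\big(g(x)-\gamma\big).
\]
\item If $\max\{x,y\}\ge B$, then $\Psi(x,y)=2\lambda_B$.
\end{enumerate}
\end{prop}

\begin{proof}
Monotonicity, (i) and (iv) follow at once from the definition, as $g''\ge0$
and $c_\tau(x,y)\le\tau(x+y)$. Put $\xi=(\tau-x)_+$ and $\eta=(\tau-y)_+$.
Then
\[
c_\tau(x+x',y+y')-c_\tau(x,y)=\xi\eta-(\xi-x')_+(\eta-y')_+ ,
\]
which is the area of the part of $[0,\xi]\times[0,\eta]$ covered by the strips
$[0,x']\times\mathbb R$ and $\mathbb R\times[0,y']$. Since $\xi,\eta\le\tau$,
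this area is at most $c_\tau(x',y')$, and (ii) follows by integration. The
area is also at most $x'\eta+y'\xi$. This gives (iii), because for
$z\in(0,5B]$ we have, by \eqref{taylor},
\[
\int_{1/B}^B(\tau-z)_+\,g''(\tau)\,d\tau
\le g(z)-\int_{5B}^\infty(\tau-z)\,g''(\tau)\,d\tau\le g(z)-\gamma .\qedhere
\]
\end{proof}

The following remark is not needed below, but it explains the relation with
\cite{H}. If the integral defining $\Psi$ is taken over all of $(0,\infty)$,
then $2\lambda-\Psi(x,y)=(y-x)g(y)+2\int_y^\infty g$ for $0<x\le y$. This is
the integral of Holroyd's form $g(y)\,dx+g(x)\,dy$ along his optimal path from
$(x,y)$ to infinity. Thus $\Psi$ is a truncated value function for his
variational problem, and we use it as a calibration, in the manner familiar
from the calculus of variations.

\section{Border Events}\label{secbord}

Let $S\subseteq R$ be rectangles. The columns of $R$ that miss $S$ form two
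sequences, one on each side of $S$, and so do the rows of $R$ that miss $S$.
Some of these sequences may be empty. Let $D(S,R)$ be the event that all four
are traversable when read outwards. It depends only on the sites of
$R\setminus S$. It occurs whenever $R$ is internally spanned, since a final
segment of a traversable sequence is traversable. The next bound is a variant
of \cite[Lemma 5]{GH}.

\begin{prop}\label{border}
Let $Z>0$ and $u=1-e^{-Z}$. If $S\subseteq R$ have dimensions $(a,b)$ and
$(a+s,b+t)$, with $a,b\ge Z/q$, then
\[
P\big(D(S,R)\big)\le\exp\big(-s\,g(bq)-t\,g(aq)+stq/u^2\big).
\]
\end{prop}

\begin{proof}
The event concerns $s$ columns and $t$ rows, which we call lines. Let $C$ be
the set of $st$ corner sites that lie on two lines, and let the \emph{core} of
a line be its part outside $C$. The cores are disjoint. They have $b$ sites
for columns and $a$ sites for rows, so each is occupied with probability at
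least $u$. Define $D_0$ in the same way as $D=D(S,R)$, but with cores in place
of lines. By Lemma \ref{trav} and independence,
$P(D_0)\le e^{-sg(bq)-tg(aq)}$.

For $H\subseteq C$, let $G_H$ be the event that every line meeting $H$ has an
occupied core. There are at most $2|H|$ such lines, so $P(G_H)\ge u^{2|H|}$.
The pattern of occupied lines given $X\cap C=H$ has the same law as the
pattern of occupied cores given $G_H$. Hence
\[
P(D\mid X\cap C=H)=P(D_0\mid G_H)\le u^{-2|H|}P(D_0).
\]
It remains to average over $H$, using
$E\,u^{-2|X\cap C|}=(1-p+p/u^2)^{st}\le e^{stq/u^2}$.
\end{proof}

\section{Upper Bound}\label{secupper}

Fix $B>1$, and let $\Psi,M,\gamma$ be as in Section \ref{secpot}. Choose $Z>0$
with $g(2Z)\ge2M$, and put
\[
u=1-e^{-Z},\qquad T=\min\{Z,\gamma u^2\}.
\]
None of these constants depends on $p$. Assume that $q\le\min\{Z,1\}$. For a
rectangle $R$ with dimensions $(a,b)$, define
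\[
V(R)=q^{-1}\Psi(aq,bq),
\]
and call $R$ \emph{thin} if $\min\{a,b\}\le2Z/q$. We first check the three
properties listed in the introduction.

If $R$ is thin, with sides $a\ge b$, then
$a\,g(bq)\ge2Ma\ge M(a+b)\ge V(R)$ by Proposition \ref{pot}(i). So
\eqref{crude} gives
\begin{equation}\label{thin}
I(R)\le e^{-V(R)} .
\end{equation}

If $R',R''$ are rectangles at distance at most $2$ and $S=\spn{R'\cup R''}$,
then Lemma \ref{two} and Proposition \ref{pot}(i),(ii) give
\begin{equation}\label{sub}
V(S)\le V(R')+V(R'')+q^{-1}\Psi(q,q)\le V(R')+V(R'')+2M .
\end{equation}

If $R$ is not thin, $\phi(R)\le5B/q$, and $S\subseteq R$ is a rectangle with
$\phi(S)\ge\phi(R)-T/q$, then
\begin{equation}\label{grow}
P\big(D(S,R)\big)\le e^{V(S)-V(R)} .
\end{equation}
Indeed, in the notation of Proposition \ref{border} we have $s,t\le T/q$, so
$a,b\ge(2Z-T)/q\ge Z/q$ and $stq/u^2\le\gamma s$. The exponent in that
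proposition is therefore at most $-s(g(bq)-\gamma)-t(g(aq)-\gamma)$, which is
at most $V(S)-V(R)$ by Proposition \ref{pot}(iii).

For real $x$, let $F(x)$ be the least number $F\ge1$ such that
\[
I(R)\le F\,e^{-V(R)}\qquad\text{for all rectangles $R$ with }\phi(R)\le x/q .
\]
There are finitely many such rectangles up to translation, so $F(x)$ is
finite, and $F(x)=1$ for $x\le0$. Put $N=e^{2M}(5B/q)^8$.

\begin{prop}\label{rec}
For all $x\le5B$ we have $F(x)\le N\,F(x-T)^2$.
\end{prop}

\begin{proof}
The right side is at least $1$. In view of \eqref{thin}, it therefore suffices
to show that $I(R)\le NF(x-T)^2e^{-V(R)}$ when $\phi(R)\le x/q$ and $R$ is not
thin. Let $n=\phi(R)-T/q$, and note that $2\le3Z/q\le n\le(x-T)/q$.

Consider the pairs of rectangles $R',R''\subseteq R$ at distance at most $2$
such that $\phi(R'),\phi(R'')\le n<\phi(S)$, where $S=\spn{R'\cup R''}$. There
are at most $\phi(R)^8\le(5B/q)^8$ of them. If $R$ is internally spanned, then
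by Lemma \ref{merge} there is such a pair for which both of the events
\[
\{R'\text{ is internally spanned}\}\circ\{R''\text{ is internally spanned}\}
\quad\text{and}\quad D(S,R)
\]
occur. For a given pair the two events are independent, since the first
depends only on $S$ and the second only on $R\setminus S$. By the BK
inequality, the definition of $F$, \eqref{grow} and \eqref{sub}, the
probability that both occur is at most
\begin{align*}
I(R')\,I(R'')\,P\big(D(S,R)\big)
&\le F(x-T)^2\,e^{-V(R')-V(R'')+V(S)-V(R)}\\
&\le F(x-T)^2\,e^{2M-V(R)} .
\end{align*}
Summing over the pairs completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{droplet}(ii)]
Choose $B>1$ with $2\lambda_B>2\lambda-\eps$. Proposition \ref{rec} says that
$NF(x)\le(NF(x-T))^2$. Applying it $J=\lceil5B/T\rceil$ times, starting from
$x=5B$, yields $F(5B)\le N^{2^J}$. If $2B/q\le\phi(R)\le5B/q$, then $R$ has a
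side of length at least $B/q$, so $V(R)=2\lambda_B/q$ by Proposition
\ref{pot}(iv). Hence
\[
I(R)\le N^{2^J}e^{-2\lambda_B/q}.
\]
Since $J$ does not depend on $p$, while $\log N=O(\log(1/p))$ and $q\sim p$,
this is at most $e^{-(2\lambda-\eps)/p}$ for all small enough $p$.
\end{proof}

\end{document}
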